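\documentclass{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathscr D}
\newcommand{\e}{\mathbf e}

\begin{document}
\title{A Wiegmann--Zabrodin formula for arbitrary curvilinear polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a curvilinear polygon in a smooth oriented Riemannian surface, of any topological type and with any positive angles, and let $\Delta$ be the Laplacian in $P$ with the Dirichlet or the Neumann condition on each side. We compute the variation of $\log\det\Delta$ under an arbitrary smooth deformation: the sides may bend, the vertices may move and the angles may change. Kokotov and Korikov found such a formula for the Dirichlet problem in convex Euclidean polygons with straight sides. Their formula persists for all angles less than $2\pi$ and fails at $2\pi$, and curved sides produce an explicit new term at each moving vertex. We also prove the Alvarez comparison formula for singular conformal factors that change the angles.
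\end{abstract}

\maketitle

\section{Introduction}
On a surface with smooth boundary, the dependence of the $\zeta$-regularized determinant of the Laplacian on the conformal factor is given by the Alvarez formula \cite{Al}. Its dependence on the shape of a smooth simply connected plane domain was found by Wiegmann and Zabrodin (\cite{WZ}; see also the appendix of \cite{KK}). For the Dirichlet problem,
\begin{equation}\label{WZ}
\delta\log\det\Delta=\frac1{6\pi}\int_{\partial P}\big(\Re(\nu^2\{w,z\})-k^2\big)(A\cdot\nu)\,dl .
\end{equation}
Here $w$ maps the domain conformally onto the disc, $\{w,z\}$ is its Schwarzian derivative, $k$ is the curvature of the boundary, $\nu$ is the outward normal and $A$ is the velocity of the boundary.

For Euclidean polygons, Aurell and Salomonson \cite{AS} computed the determinant by a partly heuristic argument. On curvilinear polygons the heat trace expansion is known \cite{NRS,Kr}, and so is the Alvarez formula for conformal factors that are smooth up to the vertices \cite{AKR,Kr}; such factors preserve the angles. The variation of the angle of a circular sector is treated in \cite{AR,AKR}.

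Kokotov and Korikov \cite{KK} proved an analogue of \eqref{WZ} for the Dirichlet problem in a convex Euclidean polygon whose sides stay straight. They left open the role of convexity and the case of curved sides (\cite{KK}, Remark 6.1), and they pointed out the lack of an Alvarez formula for non-smooth conformal factors. Recently Kalvin \cite{K2} expressed the Dirichlet and Neumann determinants of any surface of \emph{constant curvature with geodesic sides} through the determinant of its conical double, and so proved the Aurell--Salomonson formula. His theorem allows non-convex polygons, so that within that class the variation can in principle be found by differentiation. Both \cite{KK} and \cite{K2} use that the metric of the double is smooth across the sides, which is false when a side is curved.

Our purpose is to prove the variational formula without any of these restrictions (Theorem \ref{main}). The sides are arbitrary smooth curves, the curvature of the metric is variable, the angles are arbitrary positive numbers, the topology is arbitrary, and the boundary conditions may be mixed. We also obtain the non-smooth Alvarez formula in the same generality (Theorem \ref{alvarez}); it is the boundary counterpart of Kalvin's formula for interior conical points \cite{K1}. Positivity of the angles cannot be dropped, since the determinant may tend to infinity when a corner closes to a cusp. Deformations in which a cusp remains a cusp are not considered here.

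We do not use the double. Instead we extend the velocity of the boundary to a vector field that is holomorphic to second order along the sides and behaves like $z\log z$ at the vertices. The variation then splits into an absolutely convergent interior integral and a heat trace with a logarithmic weight. The idea of evaluating such a trace in an infinite wedge comes from \cite{AS} and \cite{AR}, and we do the wedge calculation by Cheeger's method \cite{Ch}. The link between interior variations and a projective connection is classical; see \cite{Fay}.

\section{Curvilinear polygons and formulation of the main results}
\subsection*{Polygons and their deformations}
Let $(X,g)$ be a smooth oriented Riemannian surface with Gaussian curvature $K$, area element $d\mu$ and length element $dl$. In a holomorphic coordinate we write $g=e^{2\varphi}|dz|^2$, regard tangent vectors as complex numbers, and denote the Lebesgue measure by $d^2z$. A coordinate is \emph{centered} at $x$ if $z(x)=0$ and $\varphi=O(|z|^2)$. Any coordinate can be centered by a quadratic substitution.

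A \emph{curvilinear polygon} is a compact connected surface $P$ with non-empty boundary, with vertices $x_1,\dots,x_n\in\partial P$ $(n\ge0)$, and with a continuous map to $X$ that is a smooth immersion off the vertices. We require that, in a centered coordinate $z=\varrho e^{i\vartheta}$, a punctured neighborhood of each vertex be the region
\begin{equation}\label{corner}
0<\varrho<\varrho_0,\quad \vartheta_+(\varrho)\le\vartheta\le\vartheta_-(\varrho);\qquad \vartheta_\pm\in C^\infty[0,\varrho_0),\quad\vartheta_+(0)=0,\quad\vartheta_-(0)=\alpha>0,
\end{equation}
of the Riemann surface of $\log z$. Thus slits and angles greater than $2\pi$ are allowed. The \emph{sides} are the components of $\partial P\setminus\{x_1,\dots,x_n\}$. Let $\nu$ be the outward unit normal, $\e=i\nu$ the unit tangent, and $k$ the geodesic curvature ($k=1$ for the unit disc). At a vertex, $k_+,\e_+$ are the limits along the outgoing side $\vartheta=\vartheta_+$, and $k_-,\e_-$ are the limits along the incoming side. We usually omit the index of the vertex, and $\sum_i$ always runs over the vertices.

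A \emph{deformation} is a family $P_t$ of curvilinear polygons, $P_0=P$, that is smooth away from the vertices and for which the vertices, the centered coordinates and the functions $\vartheta_\pm$ are smooth jointly with $t$. We put $\delta=\frac d{dt}|_{t=0}$. We denote by $A\cdot\nu$ the normal velocity of the sides and by $v$ the velocity of a vertex.

We write $u=\OO(\varrho^\beta)$ if $(\varrho\partial_\varrho)^j\partial_\vartheta^mu=O(\varrho^\beta)$ for all $j,m\ge0$, and similarly in other polar coordinates.

\subsection*{The determinant and the Schwarzian}
To each side we assign the Dirichlet condition ($\sigma=1$) or the Neumann condition ($\sigma=-1$). Let $\Delta\ge0$ be the operator of the form $\int|\nabla u|^2d\mu$ on the $H^1$-functions that vanish on the Dirichlet sides. Let $\lambda_j$ be its eigenvalues and $u_j$ its real orthonormal eigenfunctions. By Lemma \ref{heat} below, $\zeta(s)=\sum_{\lambda_j>0}\lambda_j^{-s}$ continues holomorphically to $s=0$. Put $\log\det\Delta=-\zeta'(0)$ and
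\[
\DD=\log\det\Delta\ \text{ if there is a Dirichlet side},\qquad \DD=\log\frac{\det\Delta}{\mu(P)}\ \text{ otherwise}.
\]
Let $G$ be the Green function of $\Delta$, with the zero mode omitted if there is one. Define $S$ and $T$ by
\begin{equation}\label{defT}
-4\pi\,\partial_z\partial_{z'}G(z,z')=\frac1{(z-z')^2}+\frac{S(z)}6+o(1)\quad(z'\to z),\qquad T=S-2(\varphi_{zz}-\varphi_z^2).
\end{equation}
Then $S$ is a holomorphic projective connection, that is, $S(z)=S(w)(dw/dz)^2+\{w,z\}$, and $T\,dz^2$ does not depend on the coordinate. For the Dirichlet problem in a simply connected plane domain, $T=\{w,z\}$ as in \eqref{WZ}. On the sides we put
\[
\mathscr W=\Re(\nu^2T)-k^2-\tfrac12K .
\]

\subsection*{The corner function}
At a vertex let $a=\alpha/\pi$. Let $q=1$ if the two adjacent conditions are the same, and $q=1/2$ if they differ. Let $\iota=1$ if both are Neumann, and $\iota=0$ otherwise. Let $\mathfrak z$ and $\mathfrak z'$ be the value and the derivative at $s=-1$ of the Hurwitz function $\zeta_H(s,q)$; thus $\mathfrak z=-1/12$ for $q=1$ and $\mathfrak z=1/24$ for $q=1/2$. Put
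\[
Z=-\frac{\mathfrak z}{2a}-\frac a{24},\qquad h=-\frac{12Z}a=\frac12+\frac{6\mathfrak z}{a^2},
\]
\begin{equation}\label{Theta}
\Theta(a)=\Big(\frac{\mathfrak z}a-\frac a{12}\Big)\log\frac a2+\frac{\mathfrak z+\mathfrak z'}a+\frac a{24}\Big(5+2\frac{\Gamma'(q)}{\Gamma(q)}\Big)-\frac\iota2\log a-\sum_{j=0}^\infty J\Big(\frac{j+q}a\Big),
\end{equation}
where $J(y)=\log\Gamma(y+1)-(y+\frac12)\log y+y-\frac12\log2\pi-\frac1{12y}=O(y^{-3})$.

\subsection*{The main results}
Let $U(\epsilon)$ be the union of the neighborhoods $\{\varrho<\epsilon\}$ of the vertices. Let $\mathcal C(\epsilon)$ be the arc $\{\varrho=\epsilon\}$ at a given vertex, oriented by increasing $\vartheta$.

\begin{theorem}\label{main}
{\rm(i)} For every deformation of every curvilinear polygon, $\DD$ is continuously differentiable in $t$, and
\begin{equation}\label{general}
\begin{split}
\delta\DD={}&\frac1{6\pi}\lim_{\epsilon\to0}\Bigg\{\int_{\partial P\setminus U(\epsilon)}\mathscr W\,(A\cdot\nu)\,dl-\sum_i\Big[h\,\delta\alpha\log\epsilon+\Im\Big(v\int_{\mathcal C(\epsilon)}T\,dz\Big)\Big]\Bigg\}\\
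&+\frac1{6\pi}\sum_iv\cdot(k_+\e_+-k_-\e_-)+\delta\Big[\sum_i\Theta(a)-\frac1{4\pi}\int_{\partial P}\sigma k\,dl\Big].
\end{split}
\end{equation}
The terms with $\mathcal C(\epsilon)$ are written in the centered coordinates.

{\rm(ii)} If $\alpha<2\pi q$ at every vertex, then
\begin{equation}\label{local}
\delta\DD=\frac1{6\pi}\,\mathscr H\!\!\int_{\partial P}\mathscr W\,(A\cdot\nu)\,dl+\frac1{6\pi}\sum_iv\cdot\mathbf m+\delta\Big[\sum_i\Theta(a)-\frac1{4\pi}\int_{\partial P}\sigma k\,dl\Big].
\end{equation}
Here $\mathscr H\!\int$ is the Hadamard finite part, that is, the limit of the integral over $\partial P\setminus U(\epsilon)$ after multiples of $\epsilon^{-1}$ and $\log\epsilon$ are discarded. The vector $\mathbf m$ is zero for $\alpha=\pi$, and otherwise
\[
\mathbf m=\Big(1+\frac h2\Big)(k_+\e_+-k_-\e_-)+\frac{\alpha h}{\sin\alpha}(k_+\e_--k_-\e_+).
\]
\end{theorem}

For the Dirichlet problem in the plane, the Gauss--Bonnet theorem turns the last term of \eqref{local} into $\sum_i(\Theta'(a)-\frac14)\delta a$. With no vertices we recover \eqref{WZ}. For straight sides $\mathbf m=0$, and \eqref{local} is the formula of \cite{KK}, now for all angles less than $2\pi$. (In \cite{KK} the coefficient of $\delta\alpha$ is written as a regularized integral. Both forms give $0$ at $\alpha=\pi$ and $\gamma/4\pi$ at $\alpha=\pi/2$, where $\gamma$ is Euler's constant.)

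\begin{theorem}\label{alvarez}
Let $P$ be a compact connected bordered Riemann surface with marked points $x_i\in\partial P$ and with boundary conditions as above. Let $g_0$ and $g_1=e^{2f}g_0$ be conformal metrics that are smooth off the marked points. Suppose that, in a holomorphic coordinate $w$ mapping a neighborhood of $x_i$ onto a half-disc with $w(x_i)=0$,
\begin{equation}\label{class}
g_j=|w|^{2a_j-2}\exp\big(2\kappa_j+\OO(|w|^\beta)\big)|dw|^2,\qquad a_j>0,\quad\kappa_j\in\mathbb R,\quad\beta>0\qquad(j=0,1).
\end{equation}
Put $\widetilde\Theta(a)=\Theta(a)+(\frac a{12}-\frac{\mathfrak z}a)\log a-\frac a6$. Then
\begin{equation}\label{Alv}
\begin{split}
\DD(g_1)-\DD(g_0)={}&-\frac1{12\pi}\int_Pf\,(K_0\,d\mu_0+K_1\,d\mu_1)-\frac1{12\pi}\int_{\partial P}f\,(k_0\,dl_0+k_1\,dl_1)\\
&-\frac1{4\pi}\int_{\partial P}\sigma\,(k_1\,dl_1-k_0\,dl_0)\\
&+\sum_i\Big[\frac{a_0\kappa_1-a_1\kappa_0}{12}+\mathfrak z\Big(\frac{\kappa_1}{a_1}-\frac{\kappa_0}{a_0}\Big)+\widetilde\Theta(a_1)-\widetilde\Theta(a_0)\Big].
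\end{split}
\end{equation}
The integrals are taken off the marked points and converge absolutely.
\end{theorem}

\begin{rem}
By Lemma \ref{straight}, the metric of every curvilinear polygon has the form \eqref{class}. For example, let $\mathcal F$ map the unit disc conformally onto a plane curvilinear polygon, with $|\mathcal F'(w)|\sim e^{\kappa}|w-w_i|^{a-1}$ at the preimages $w_i$ of the vertices. For the Dirichlet problem, \eqref{Alv} gives the Aurell--Salomonson formula for curved sides:
\[
\log\frac{\det\Delta_P}{\det\Delta_{\rm disc}}=-\frac{\log|\mathcal F'(0)|}6-\frac1{12\pi}\int_{\partial P}k\log|\mathcal F'\circ\mathcal F^{-1}|\,dl+\sum_i\Big[\frac{1-a}4+\frac{\kappa(a-1)}{12a}+\widetilde\Theta(a)-\widetilde\Theta(1)\Big].
\]
The term $-\frac\iota2\log a$ in \eqref{Theta} agrees with the ratio of the Neumann and Dirichlet determinants in \cite{K2}.
\end{rem}

Section \ref{secT} describes the metric and the differential $T$ near the boundary. Section \ref{secH} contains the heat trace expansion on which both theorems rest. Part (i) of Theorem \ref{main} is proved in Section \ref{secV}. Part (ii) is proved in Section \ref{secL}, where we also examine the limiting angles $2\pi$ and $0$. Theorem \ref{alvarez} is proved in Section \ref{secA}.

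\section{Straightening the sides near a vertex}\label{secT}
\subsection*{A conformal coordinate}
\begin{lemma}\label{straight}
Let $0<\beta<\min(1,1/a)$. There is a holomorphic function $F=\OO(\varrho^\beta)$ such that $\xi=ze^{-F}=re^{i\theta}$ maps a neighborhood of the vertex conformally onto a sector $\{r<r_0,\ 0\le\theta\le\alpha\}$. In this coordinate
\begin{equation}\label{model}
g=e^{2\psi}(dr^2+r^2d\theta^2),\qquad\psi=\OO(r^\beta).
\end{equation}
For a deformation, $r_0$ and all the estimates are uniform for small $t$.
\end{lemma}
\begin{proof}
Fix a small $\varrho_1$. In $\{\varrho<\varrho_1\}$ let $u$ be the bounded harmonic function that equals $\vartheta_+(\varrho)$ and $\vartheta_-(\varrho)-\alpha$ on the two sides and is linear in $\vartheta$ on the arc. Since $\beta\alpha<\pi$, the harmonic function $\varrho^\beta\cos\beta(\vartheta-\alpha/2)$ is at least $c\varrho^\beta$ there, with $c>0$. The boundary values of $u$ are $O(\varrho)$, so the maximum principle gives $u=O(\varrho^\beta)$. Schauder estimates on rescaled dyadic annuli give $u=\OO(\varrho^\beta)$.

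Let $F$ be holomorphic with $\Im F=u$. Its gradient is $O(\varrho^{\beta-1})$, so we can normalize $F$ to vanish at the vertex, and then $F=\OO(\varrho^\beta)$. In the variable $\log z$ the region \eqref{corner} is a half-strip with asymptotically straight sides. For small $\varrho$ the map $\log z\mapsto\log z-F$ is $C^1$-close to the identity, and it sends the sides into the lines $\theta=0$ and $\theta=\alpha$. Hence it maps the far end of the half-strip bijectively onto the far end of the straight one. Finally, $\psi=\varphi+\log|dz/d\xi|=\OO(r^\beta)$. Every step is uniform in $t$.
\end{proof}

\subsection*{Boundary behavior of $T$}
\begin{lemma}\label{lemT}
The differential $T$ is smooth up to the sides, and
\begin{equation}\label{Tid}
\partial_{\bar z}T=\tfrac12e^{2\varphi}K_z\ \text{ in }P,\qquad\Im(\e^2T)=-dk/dl\ \text{ on the sides}.
\end{equation}
Near a vertex, with $D=z\partial_z$,
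\begin{equation}\label{Tvertex}
z^2T=h+(1-2h)DF-D^3F+O(\varrho^{2\beta}+\varrho^{2q/a}).
\end{equation}
\end{lemma}
\begin{proof}
The first identity follows from $K=-4e^{-2\varphi}\varphi_{z\bar z}$.

Near a point of a side take a coordinate $w=x+iy$, smooth up to the boundary, in which $P$ is the half-disc $y\ge0$. By reflection,
\[
G=-\frac1{2\pi}\big(\log|w-w'|-\sigma\log|w-\bar w'|\big)+G_1 ,
\]
where $G_1$ extends harmonically in each variable and is odd ($\sigma=1$) or even ($\sigma=-1$) in $y$ and in $y'$. If there is a zero mode, there are also terms depending on one point only, which do not affect $S$. Thus $S(w)$ is holomorphic across the real axis and real on it. On that axis $\Im T=\varphi_{xy}-\varphi_x\varphi_y$, $\e=e^{-\varphi}$ and $k=-e^{-\varphi}\varphi_y$. This gives the second identity.

Near a vertex put $w=\xi^{q/a}$. If $q=1$, the same reflection applies; the point $w=0$ is removable because the Dirichlet integral is finite. So $S(w)=O(1)$. If $q=1/2$, then $w$ ranges over a quadrant and we reflect twice. Of the three images of $w'$, only $-w'$ contributes to $\partial_w\partial_{w'}G$. Its charge is opposite to that of $w'$, so it adds $(w+w')^{-2}$ to $-4\pi\partial_w\partial_{w'}G$, and $S(w)=\frac32w^{-2}+O(1)$. In both cases the transformation law gives
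\[
S(\log\xi)=h-\tfrac12+O(r^{2q/a}).
\]
Now $\log\xi=\log z-F$ and $\{\log\xi,\log z\}=-D^3F+O(\varrho^{2\beta})$. Therefore
\[
z^2S(z)-\tfrac12=S(\log z)=(h-\tfrac12)(1-DF)^2-D^3F+O(\varrho^{2\beta}+\varrho^{2q/a}).
\]
Since $T-S$ is bounded in the coordinate $z$, this proves \eqref{Tvertex}.
\end{proof}

\section{The heat trace with a logarithmic weight}\label{secH}
In this section $P$ is any compact connected Riemannian surface with boundary that is smooth off finitely many boundary points and has the form \eqref{model} near each of them, with $0<\beta\le1$. A \emph{weight} is a real function $f$ that is smooth off the vertices and satisfies
\begin{equation}\label{weight}
f=p(\log r+1)+b+\OO(r^\beta)
\end{equation}
near each vertex, with constants $p,b$ depending on the vertex. A family of surfaces and weights is \emph{uniform} if $r_0$, $\beta$ and the constants in $\OO$ are fixed, the triples $(\alpha,p,b)$ stay in a compact subset of $(0,\infty)\times\mathbb R^2$, and away from the vertices the metrics and weights stay in compact sets in $C^\infty$. All estimates below are uniform in such families.

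\subsection*{Three standard estimates}
Let $H_\tau(x,y)$ be the heat kernel, and let $0<\tau\le1$. The surface is covered by bi-Lipschitz images of discs and half-discs. So the Nash inequality holds and gives (\cite{Da}, Section 2.4)
\begin{equation}\label{H1}
0\le H_\tau(x,y)\le C/\tau .
\end{equation}
The same bound holds in an infinite flat wedge, and it survives imposing a Dirichlet condition on an arc $r=\rm const$.

Next, suppose that two such surfaces, with their boundary conditions, coincide in a ball of radius $\rho\ge\sqrt\tau$. Then in the concentric ball of radius $\rho/2$
\begin{equation}\label{H2}
|H_\tau(x,y)-H'_\tau(x,y)|\le C_N\,\tau^{-1}(\tau/\rho^2)^N\qquad\text{for every }N .
\end{equation}
This is the finite propagation speed argument of \cite{CGT}. Write $e^{-\tau\Delta}=(4\pi\tau)^{-1/2}\int e^{-s^2/4\tau}\cos(s\sqrt\Delta)\,ds$ and insert a smooth cut-off supported in $|s|<\rho/2$ and equal to $1$ for $|s|<\rho/4$. The truncated integral has the same kernel on both surfaces. The rest is a function of $\Delta$ bounded in modulus by $C_N(\tau/\rho^2)^N(1+\tau\Delta)^{-2}$. Its kernel is estimated by \eqref{H1} and the Cauchy--Schwarz inequality.

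Finally, put
\[
I(u)=\frac1{12\pi}\int_PKu\,d\mu+\frac1{12\pi}\int_{\partial P}ku\,dl+\frac1{8\pi}\int_{\partial P}\sigma\,\partial_\nu u\,dl,
\]
\[
\mathcal R_\tau(u)=\Tr(ue^{-\tau\Delta})-\frac1{4\pi\tau}\int_Pu\,d\mu+\frac1{8\sqrt{\pi\tau}}\int_{\partial P}\sigma u\,dl-I(u).
\]
For a weight $u$ these integrals converge, because $K=O(r^{\beta-2})$, while $k$ and $\partial_\nu u$ are $O(r^{\beta-1})$. On a smooth surface without vertices one has $\mathcal R_\tau(u)=O(\sqrt\tau)$ for smooth $u$ \cite{BG}, with a constant controlled by finitely many derivatives of $u$ and of the metric. The region $\rho/4<r<4\rho$ with the metric $\rho^{-2}g$ embeds in a smooth annulus taken from a compact family. So scaling and \eqref{H2} give
\begin{equation}\label{H3}
|\mathcal R_\tau(u)|\le C\|u\|\sqrt\tau/\rho\qquad\text{if }\operatorname{supp}u\subset\{\rho/2\le r\le2\rho\},\quad\tau\le\rho^2,
\end{equation}
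where $\|u\|$ is a fixed $C^m$-norm in the variables $(\log r,\theta)$. Likewise $\mathcal R_\tau(u)=O(\sqrt\tau)$ if $u$ vanishes in a fixed neighborhood of the vertices.

\subsection*{The infinite wedge}
Let $H^W_\tau$ be the heat kernel of the flat wedge $0\le\theta\le\alpha$ with conditions $\sigma_\pm$ on its sides. Put
\[
E(r)=r^2\int_0^\alpha H^W_1(re^{i\theta},re^{i\theta})\,d\theta-\frac{\alpha r^2}{4\pi}+\frac{(\sigma_++\sigma_-)\,r}{8\sqrt\pi}.
\]
For a radial function $u\in C_c^\infty(0,\infty)$ on the wedge, scaling gives
\begin{equation}\label{RW}
\mathcal R_\tau(u)=\int_0^\infty u(r)E(r/\sqrt\tau)\,\frac{dr}r .
\end{equation}

\begin{lemma}\label{wedge}
We have $E(r)=O(\min(r,1/r))$ and $\int_0^\infty E\,\frac{dr}r=Z$. The number $M=\int_0^\infty E\log r\,\frac{dr}r$ satisfies
\begin{equation}\label{MZ}
-2\big(M+Z-\tfrac\gamma2Z\big)=a\,\Theta'(a).
\end{equation}
\end{lemma}
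\begin{proof}
For $r\le1$ the bound follows from \eqref{H1}. For large $r$, compare with a half-plane by \eqref{H2}. This gives $H_1^W(x,x)=\frac1{4\pi}(1-\sigma e^{-d^2})+O(r^{-\infty})$, where $d$ and $\sigma$ are the distance to the nearest side and its sign. Since $r^2\int_0^ce^{-r^2\sin^2\theta}d\theta=\frac{\sqrt\pi}2r+O(1/r)$ for small $c>0$, we get $E=O(1/r)$. Thus $\widehat E(s)=\int_0^\infty E(r)r^{2s-1}dr$ is holomorphic for $|\Re s|<1/2$.

By separation of variables, the first term of $E$ is $\sum_y\frac{r^2}2e^{-r^2/2}I_y(\frac{r^2}2)$, where $I_y$ is the modified Bessel function. The order $y$ runs over $y_j=(j+q)/a$, $j\ge0$, and also takes the value $0$ if $\iota=1$. We use the classical integral
\[
\int_0^\infty\frac{r^2}2e^{-r^2/2}I_y\Big(\frac{r^2}2\Big)r^{2s-1}dr=\frac{\Gamma(-s-\frac12)}{4\sqrt\pi}\,\frac{\Gamma(y+s+1)}{\Gamma(y-s)},\qquad-1-y<\Re s<-\tfrac12 .
\]
The sum over the $y_j$ can be integrated termwise for $-1-y_0<\Re s<-1$, and the term $y=0$ is treated separately. Continuing a Mellin transform past $s=-1$ and $s=-1/2$ amounts to subtracting the terms $r^2$ and $r$ of the expansion at infinity. Hence
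\[
\widehat E(s)=\frac{\Gamma(-s-\frac12)}{4\sqrt\pi}\,\Xi(s),\qquad\Xi(s)=\iota\,\frac{\Gamma(s+1)}{\Gamma(-s)}+\sum_{j\ge0}\frac{\Gamma(y_j+s+1)}{\Gamma(y_j-s)},
\]
where the series is continued analytically. By Stirling's formula,
\[
\frac{\Gamma(y+s+1)}{\Gamma(y-s)}=y^{2s+1}-\frac{s(s+1)(2s+1)}6\,y^{2s-1}+\omega(s,y),\qquad\omega=O(y^{2\Re s-3}).
\]
Direct computation gives $\omega(0,y)=0$ and $\partial_s\omega(0,y)=2yJ'(y)$. The series therefore equals
\[
a^{-2s-1}\zeta_H(-2s-1,q)-\frac{s(s+1)(2s+1)}6\,a^{1-2s}\zeta_H(1-2s,q)+\sum_j\omega(s,y_j).
\]
Since $\zeta_H(1-2s,q)=-\frac1{2s}-\frac{\Gamma'(q)}{\Gamma(q)}+O(s)$, we obtain $\Xi(0)=\mathfrak z/a+a/12=-2Z$ and
\[
\Xi'(0)=4Z\log a-\frac{2\mathfrak z'}a+\frac a{12}\Big(3+2\frac{\Gamma'(q)}{\Gamma(q)}\Big)-\iota+2\sum_jy_jJ'(y_j)=2a\Theta'(a)+4Z\log2 .
\]
The last equality is checked by differentiating \eqref{Theta}. Finally,
\[
\frac{\Gamma(-s-\frac12)}{4\sqrt\pi}=-\frac12+\frac s2(2-\gamma-2\log2)+O(s^2).
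\]
So $\widehat E(0)=Z$ and $2M=\widehat E'(0)=-a\Theta'(a)-(2-\gamma)Z$, which is \eqref{MZ}.
\end{proof}

\subsection*{Comparison of a curved corner with the wedge}
\begin{lemma}\label{heat}
Let $f$ be a weight and $\eta=\beta/21$. As $\tau\to0$,
\begin{equation}\label{expansion}
\mathcal R_\tau(f)=\sum_i\Big[\frac{pZ}2\log\tau+pM+(p+b)Z\Big]+O(\tau^\eta).
\end{equation}
\end{lemma}
\begin{proof}
Put $\varkappa=\beta/20$, $R=\tau^{1/2-\varkappa}$ and $R'=\tau^{1/2+\varkappa}$. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_\tau(r)=\chi(r/R)-\chi(r/R')$. We split $f$ into the inner parts $f\chi(r/R')$, the middle parts $f\chi_\tau$, and the remaining outer part.

A dyadic partition of unity and \eqref{H3} show that the outer part contributes $O(\tau^\varkappa|\log\tau|)$ to $\mathcal R_\tau(f)$. So does an inner part: we estimate each term of $\mathcal R_\tau$ separately, using \eqref{H1} and the fact that radial functions have zero normal derivative.

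Consider a middle part $u=f\chi_\tau$. By \eqref{H2}, up to $O(\tau^\infty)$ we may compute $\Tr(ue^{-\tau\Delta})$ in the sector $r<3R$ with the Dirichlet condition on the arc. Let $B_0$ be the inverse of the flat Laplacian in this sector. Its Hilbert--Schmidt norm is $\|B_0\|_2=O(R^2)$. Multiplication by $e^\psi$ commutes with $u$ and unitarily transforms the inverse of the Laplacian of $g$ into $B_1=e^\psi B_0e^\psi$. We have $\|B_1-B_0\|_2=O(R^{2+\beta})$.

The function $\phi(x)=e^{-\tau/2x}$ on $[0,\infty)$ vanishes at $0$ and has Lipschitz constant at most $2/\tau$. Taking matrix elements between the eigenbases of $B_0$ and $B_1$, we get
\[
\|\phi(B_j)\|_2=O(R^2/\tau),\qquad\|\phi(B_1)-\phi(B_0)\|_2\le\frac2\tau\|B_1-B_0\|_2=O(R^{2+\beta}/\tau).
\]
The two heat operators are $\phi(B_j)^2$. Hence passing to the flat metric changes the trace by
\[
O\big(R^\beta(R^2/\tau)^2|\log\tau|\big)=O(\tau^{\beta/4}|\log\tau|).
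\]
The same bound holds for the change of the local terms of $\mathcal R_\tau(u)$. It also holds for the error made by replacing $f$ with $f_0=p(\log r+1)+b$.

We now pass from the flat sector to the wedge by \eqref{H2} and apply \eqref{RW} to $f_0\chi_\tau$. By Lemma \ref{wedge}, removing $\chi_\tau$ from the integral costs $O(\tau^\varkappa|\log\tau|)$. What remains is $\int_0^\infty f_0(r)E(r/\sqrt\tau)\frac{dr}r$, and this equals the bracket in \eqref{expansion}.
\end{proof}

\subsection*{The weighted zeta function}
Put $\zeta_f(s)=\sum_{\lambda_j>0}\lambda_j^{-s}\int_Pfu_j^2\,d\mu$. Let $\langle f\rangle$ be the mean value of $f$ if $\Delta$ has a zero mode, and $0$ otherwise. Then $\Gamma(s)\zeta_f(s)$ is the Mellin transform of $\Tr(fe^{-\tau\Delta})-\langle f\rangle$. By \eqref{expansion}, its polar part at $s=0$ is
\[
-\frac1{2s^2}\sum_ipZ+\frac1s\Big(I(f)-\langle f\rangle+\sum_i\big[pM+(p+b)Z\big]\Big).
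\]
Consequently $\zeta(s)$ (the case $f=1$) and $s\zeta_f(s)$ are holomorphic in
\[
\Pi=\{\Re s>-\eta\}\setminus\{\tfrac12,1\},
\]
and in a uniform family they are bounded on compact subsets of $\Pi$. Using $1/\Gamma(s)=s+\gamma s^2+O(s^3)$ and \eqref{MZ}, we find
\begin{equation}\label{anomaly}
-\partial_s\big[2s\zeta_f(s)\big]_{s=0}=2\langle f\rangle-2I(f)+\sum_i\big[p\,a\,\Theta'(a)-2bZ\big].
\end{equation}

\section{Variation of the determinant}\label{secV}
\subsection*{Differentiation and analytic continuation}
Consider a uniform family of surfaces depending on $t$. Suppose that their Dirichlet integrals $\mathfrak a_t$ and squared $L^2$-norms $\mathfrak n_t$ are bounded quadratic forms on one Hilbert space $H^1$ (the common form domain) and are smooth in $t$ in norm. Put $\dot\lambda_j=\dot{\mathfrak a}_t(u_j)-\lambda_j\dot{\mathfrak n}_t(u_j)$.

\begin{lemma}\label{diff}
Suppose that $Y(s,t)=-s\sum_{\lambda_j>0}\lambda_j^{-s-1}\dot\lambda_j$ continues holomorphically from large $\Re s$ to $\Pi$ and is bounded on compact subsets of $\Pi$ uniformly in $t$. Then $\log\det\Delta$ is of class $C^1$ in $t$, and its derivative is $-\partial_sY(0,t)$.
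\end{lemma}
\begin{proof}
Let $\phi\in C_c^\infty(0,\infty)$. By finite-dimensional perturbation theory, $\sum_j\phi(\lambda_j)$ is $C^1$ in $t$ with derivative $\sum_j\phi'(\lambda_j)\dot\lambda_j$, also at multiple eigenvalues. Uniformly in $t$ we have $|\dot\lambda_j|\le C(1+\lambda_j)^2$, and \eqref{H1} gives $1+\lambda_j\ge cj$. Decomposing $\lambda^{-s}$ dyadically, we see that for large $\Re s$ the function $Y$ is continuous in $t$ and
\[
\zeta(s,t)-\zeta(s,0)=\int_0^tY(s,t')\,dt'.
\]
By Vitali's theorem, $t\mapsto Y(\cdot,t)$ is continuous with values in the holomorphic functions on $\Pi$. So the identity extends to $\Pi$, and we can differentiate it at $s=0$.
\end{proof}

\subsection*{Choice of the vector field}
Let $P_t$ be a deformation. Choose identifications $\Phi_t:P\to P_t$, smooth off the vertices, that near each vertex preserve $\varrho$ and are affine in $\vartheta$. They are obtained by patching velocity fields with a partition of unity. The metrics $\Phi_t^*g$ are uniformly equivalent to $g$ and are smooth in $t$ in the $L^\infty$-norm. Thus we are in the setting of Lemma \ref{diff}. We argue at $t=0$; the same argument applies at every small $t$, with uniform constants.

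Near a vertex the velocity $A=\delta\Phi_t$ has the form
\[
A=v+iz(\omega+p\vartheta)+\OO(\varrho^2),\qquad p=\delta\alpha/\alpha,\quad\omega\in\mathbb R .
\]
There is no real multiple of $z$ here because the coordinates are centered for all $t$.

For a vector field $V$ put $f_V=\frac12\operatorname{div}V=\Re(V_z+2V\varphi_z)$ and
\[
\Lambda_j(V)=-8\Re\int_PV_{\bar z}\,(\partial_zu_j)^2\,d^2z-2\lambda_j\int_Pf_Vu_j^2\,d\mu .
\]
Differentiating the pulled back forms gives $\dot\lambda_j=\Lambda_j(A)$. The density integrated in $\Lambda_j(V)$ is the divergence of
\begin{equation}\label{flux}
(|\nabla u_j|^2-\lambda_ju_j^2)\,V-2(V\cdot\nabla u_j)\nabla u_j .
\end{equation}
If $V$ is tangent to a side, this field has no flux through it, for either boundary condition.

Let $d$ be the distance to $\partial P$, truncated at $1$, and extend $\varrho$ to a smooth positive function off the vertices. We construct a field $V$, smooth off the vertices, such that $V\cdot\nu=A\cdot\nu$ on the sides and
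\begin{equation}\label{V}
V=v+z(i\omega+p\log z)+\OO(\varrho^{3/2})\ \text{ near each vertex},\qquad|V_{\bar z}|\le Cd^2\varrho^{-3/2}\ \text{ in }P .
\end{equation}
Let $N$ be the field $\varrho\partial_\varrho$ taken at constant $(\vartheta-\vartheta_+)/(\vartheta_--\vartheta_+)$. It is tangent to both sides, and $N=z+\OO(\varrho^2)$. Add to $A$ the fields $p(\log\varrho)N$, cut off away from the vertices. The result satisfies the first condition in \eqref{V}, so that $V_{\bar z}=\OO(\varrho^{1/2})$.

Next, for $m=1$ and then for $m=2$, subtract from $V$ the field $\frac dm\,V_{\bar z}/d_{\bar z}$, cut off in a scale invariant way to a region $d<c\varrho$ in which $d$ is smooth. If $V_{\bar z}$ vanishes to order $m-1$ on the sides, then after this step it vanishes to order $m$. The corrections vanish on the sides and are $\OO(\varrho^{3/2})$. This gives \eqref{V}.

The field $V-A$ is tangent to the sides and is $O(\varrho|\log\varrho|)$. The flux of the corresponding field \eqref{flux} through the arcs is therefore at most
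\[
C_j\,\epsilon|\log\epsilon|\sum_i\int_{\mathcal C(\epsilon)}(|\nabla u_j|^2+u_j^2)\,dl .
\]
Since $u_j\in H^1$ and $\int_0d\epsilon/(\epsilon|\log\epsilon|)=\infty$, this tends to zero along a sequence $\epsilon\to0$. Hence $\dot\lambda_j=\Lambda_j(V)$.

By \eqref{V} and Lemma \ref{straight}, $f=f_V$ is a weight with $p=\delta a/a$ and $b=0$. Put
\[
Q_\tau=\sum_je^{-\tau\lambda_j}(\partial_zu_j)^2=\partial_z\partial_{z'}H_\tau\big|_{z'=z}.
\]
For large $\Re s$ we have obtained
\begin{equation}\label{Y}
-s\sum_{\lambda_j>0}\lambda_j^{-s-1}\Lambda_j(V)=2s\zeta_f(s)+\frac{8s}{\Gamma(s+1)}\int_0^\infty\tau^s\Big(\Re\int_PV_{\bar z}\,Q_\tau\,d^2z\Big)d\tau .
\end{equation}

\subsection*{The interior term}
The pointwise $g$-norm of the quadratic differential $Q_\tau$ satisfies
\begin{equation}\label{Qest}
|Q_\tau|\le Cd^{-4}\ \ (\tau\le d^2),\qquad|Q_\tau|\le Cd^{-2}\tau^{-1}\ \ (d^2\le\tau\le1),\qquad|Q_\tau|\le Cd^{-2}e^{-c\tau}\ \ (\tau\ge1).
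\end{equation}
Indeed, for $d^2\le\tau\le1$, \eqref{H1} and interior parabolic estimates give $|\nabla_x\nabla_yH_\tau|\le Cd^{-2}/\tau$ on the diagonal. This is the second bound. The third follows from the resulting estimate of $\sum_je^{-\lambda_j}|\nabla u_j|^2$.

For the first bound, rescale the ball of radius $d$ to unit size. By \eqref{H2} and parabolic estimates, we may differentiate the usual interior expansion $H_\tau\sim(4\pi\tau)^{-1}e^{-\operatorname{dist}^2/4\tau}(U_0+\tau U_1+\cdots)$. On the diagonal, $\nabla\operatorname{dist}^2=0$, $\nabla_x\nabla_y\operatorname{dist}^2=-2g$ and $\nabla_x\nabla_yU_0=-Kg/6$. So the terms of orders $\tau^{-2}$ and $\tau^{-1}$ in $\nabla_x\nabla_yH_\tau$ are multiples of $g$, which has no $dz^2$ component. The rescaled $Q_\tau$ is therefore bounded, as claimed.

By \eqref{Qest}, $\int_0^\infty\tau^{\Re s}|Q_\tau|\,d\tau\le Cd^{-2-2\eta}$ for bounded $\Re s\ge-\eta$. Since $\eta<1/4$, the function $\varrho^{-3/2}d^{-2\eta}$ is integrable over $P$. By \eqref{V}, the double integral in \eqref{Y} thus converges absolutely for $\Re s>-\eta$, and Lemma \ref{diff} applies. We use \eqref{anomaly} and note that, when there is a zero mode, $2\langle f\rangle=\delta\log\mu(P)$. The result is
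\begin{equation}\label{bulk}
\delta\DD=-2I(f)+\sum_i\Theta'(a)\,\delta a-8\Re\int_PV_{\bar z}\,Q\,d^2z,\qquad Q=\int_0^\infty Q_\tau\,d\tau .
\end{equation}

For any smooth field $V$ on a region $P'$ separated from the vertices, Stokes' theorem and the first identity in \eqref{Tid} give
\begin{equation}\label{stokes}
2\Re\int_{P'}V_{\bar z}\,T\,d^2z-\int_{P'}Kf_V\,d\mu=\Im\int_{\partial P'}VT\,dz-\frac12\int_{\partial P'}K\,(V\cdot\nu)\,dl .
\end{equation}

\begin{lemma}\label{QT}
$Q=-T/24\pi$.
\end{lemma}
\begin{proof}
Put $\Omega=Q+T/24\pi$. If $V$ has compact support in the interior of $P$, then all $\Lambda_j(V)$ vanish. Differentiating \eqref{Y} at $s=0$, we get $\frac1{6\pi}\int Kf_V\,d\mu+8\Re\int V_{\bar z}Q\,d^2z=0$. By \eqref{stokes} this means $\Re\int V_{\bar z}\,\Omega\,d^2z=0$. So $\Omega$ is holomorphic.

Off the diagonal, $\partial_z\partial_{z'}G=\int_0^\infty\partial_z\partial_{z'}H_\tau\,d\tau$. If two surfaces coincide near a point, the difference of their heat kernels is $O(\tau^\infty)$ there, with all derivatives. Hence $Q-Q'=-(S-S')/24\pi$ at that point. So $\Omega$ depends only on the germ of the metric. The same comparison can be made with the Euclidean plane, where $Q_\tau=0$ and $\int_0^\infty\partial_z\partial_{z'}H_\tau\,d\tau=-1/(4\pi(z-z')^2)$. It shows that $\Omega=0$ on any open set where the metric is flat.

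Any germ of a metric occurs on a disc whose metric is flat on some other open set. On that disc $\Omega\equiv0$ by unique continuation.
\end{proof}

\subsection*{Reduction to the boundary: proof of Theorem \ref{main}(i)}
By Lemma \ref{QT}, the two area integrals in \eqref{bulk} add up to $1/6\pi$ times the limit of the left side of \eqref{stokes} for $P'=P\setminus U(\epsilon)$.

On a side write $V=V_\e\,\e+V_\nu\,\nu$, and let the prime denote $d/dl$. Since $V_{\bar z}=0$ there, we have $f=\nabla_\e V\cdot\e=V_\e'+kV_\nu$. By \eqref{Tid}, $\Im(VT\,dz)=(V_\nu\Re(\nu^2T)-k'V_\e)\,dl$. Thus
\[
\Im(VT\,dz)-\tfrac12KV_\nu\,dl-kf\,dl=\big(\mathscr W\,(A\cdot\nu)-(kV_\e)'\big)\,dl .
\]
As $\epsilon\to0$, the integral of $-(kV_\e)'$ tends to $\sum_iv\cdot(k_+\e_+-k_-\e_-)$.

The arcs $\mathcal C(\epsilon)$ enter $\partial P'$ with the opposite orientation. On them the term with $K$ is $O(\epsilon)$, and \eqref{Tvertex} and \eqref{V} give
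\[
\Im\int_{\mathcal C(\epsilon)}VT\,dz=\Im\Big(v\int_{\mathcal C(\epsilon)}T\,dz\Big)+h\,p\,\alpha\log\epsilon+o(1),\qquad p\,\alpha=\delta\alpha .
\]

It remains to treat the term $-\frac1{4\pi}\int\sigma\,\partial_\nu f\,dl$. The Lie derivative of $g$ along $V$ differs from $2fg$ by a tensor that vanishes to second order on the sides. So the variation of the form $k\,dl$ along $V$ is $\partial_\nu f\,dl$. Its variation along $A$ differs from this by $(k\,(V-A)\cdot\e)'\,dl$. The latter integrates to zero over each side, because $V-A$ vanishes at the vertices. Hence $\int\sigma\,\partial_\nu f\,dl=\delta\int\sigma k\,dl$. Substituting all this in \eqref{bulk}, we obtain the existence of the limit in \eqref{general} and the formula itself.\qed

\section{The vertex terms, slits and cusps}\label{secL}
\subsection*{Proof of Theorem \ref{main}(ii)}
Let $a<2q$. Then we may take $\beta>1/2$ in Lemma \ref{straight}, and the remainder in \eqref{Tvertex} is $o(\varrho)$. In the centered coordinate,
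\[
\e_+=1,\qquad\e_-=-e^{i\alpha},\qquad\vartheta_+=\tfrac12k_+\varrho+O(\varrho^2),\qquad\vartheta_-=\alpha-\tfrac12k_-\varrho+O(\varrho^2).
\]
Put
\[
F_0=-\mathfrak bz,\quad\mathfrak b=\frac{k_-+k_+e^{-i\alpha}}{2\sin\alpha}\quad(a\ne1),\qquad F_0=\Big(\frac{k_--k_+}{2\pi}\log z+\frac{ik_+}2\Big)z\quad(a=1).
\]
These functions are chosen so that $\Im(F-F_0)=\OO(\varrho^{3/2})$ on both sides. In the half-disc coordinate $w=\xi^{1/a}$, the function $\Im(F-F_0)$ is bounded and harmonic, with boundary values $O(|w|^{3a/2})$.

If $a<1$, the Poisson formula shows that this function is $O(|w|^{a'})$ for any $a'<\min(1,3a/2)$. If $1\le a<2$, it equals $c\,\Im w+O(|w|^{a'})$ for any $a'<\min(2,3a/2)$. In both cases we can take $a'>a$. We apply Schauder estimates and use $\xi^{1/a}=z^{1/a}+\OO(\varrho^{1/a+\beta})$, where $1/a+\beta>1$. This gives, for some $\beta'>0$,
\[
F=F_0+cz^{1/a}+\OO(\varrho^{1+\beta'}),\qquad c=0\ \text{ if }a<1 .
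\]
The constant $c$ depends on the whole polygon, but it drops out of $T$. Indeed, if $a\ge1$ then $q=1$ and $1-2h=a^{-2}$, so the operator $(1-2h)D-D^3$ annihilates $z^{1/a}$. Hence \eqref{Tvertex} becomes
\[
T=\frac h{z^2}+\frac Bz+o(\varrho^{-1}),\qquad B=2h\mathfrak b\quad(a\ne1),\qquad B=\frac{k_+-k_-}\pi\quad(a=1).
\]
Integrating from $\epsilon e^{i\vartheta_+(\epsilon)}$ to $\epsilon e^{i\vartheta_-(\epsilon)}$, we find
\[
\int_{\mathcal C(\epsilon)}T\,dz=\frac{h(1-e^{-i\alpha})}\epsilon-\frac{ih}2(k_++k_-e^{-i\alpha})+i\alpha B+o(1).
\]
So the finite part of $-\Im(v\int_{\mathcal C(\epsilon)}T\,dz)$ is $\frac h2\,v\cdot(k_+\e_+-k_-\e_-)-\alpha\Re(vB)$. For $a\neq1$ we have $2\Re(v\mathfrak b)\sin\alpha=v\cdot(k_-\e_+-k_+\e_-)$. For $a=1$ we have $h=0$ and $\alpha\Re(vB)=v\cdot(k_+\e_+-k_-\e_-)$. In both cases \eqref{general} turns into \eqref{local}.\qed

\subsection*{The angle $2\pi$}
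Consider the Dirichlet problem in the disc $|z|<L$ cut along $[0,L)$. Lengthen the slit with unit speed, so that $v=-1$ at its tip. Then $A\cdot\nu=0$, the angles do not change, and both sides at the tip are straight. In the coordinate $w=\sqrt z$ the domain is a half-disc, and $w/(L+w^2)$ maps it onto a half-plane. So $S(w)=-6/L$ at $w=0$, and
\[
T=\frac3{8z^2}-\frac3{2Lz}+O(\varrho^{-1/2}).
\]
Formula \eqref{general} gives $\delta\log\det\Delta=-1/(2L)$. This number depends on $L$, although the polygon near the tip does not. Thus at $\alpha=2\pi$ formula \eqref{local} fails for every choice of a vector $\mathbf m$ determined by the germ of the corner.

\subsection*{The angle $0$}
Consider the Dirichlet problem in the image of the strip $\theta_1<\Im\xi<\theta_2$ under $z=L\tanh(\xi/2)$, where $-\pi<\theta_1<\theta_2<\pi$. This region is bounded by two circular arcs that meet at $\pm L$ at the angle $\pi a=\theta_2-\theta_1$. (Circular crescents were studied by conformal transformations in \cite{Do}.) Here $T\,dz^2=h\,d\xi^2$. On the side $\xi=u+i\theta$ we have $|dz/d\xi|=L/(\cosh u+\cos\theta)$ and $k^2=\sin^2\theta/L^2$, and the distance to the nearer vertex is asymptotic to $2Le^{-|u|}$. If this side moves outward with $|\delta\theta|=1$, then
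\[
\mathscr H\!\!\int\mathscr W\,(A\cdot\nu)\,dl=-2h\log2L-\int_{\mathbb R}\frac{\sin^2\theta\,du}{(\cosh u+\cos\theta)^2}=-2h\log2L-2(1-\theta\cot\theta).
\]
The dependence on $L$ follows from scaling, since $\zeta(0)=(a+1/a)/12$ by Lemma \ref{heat}. Integrating \eqref{local}, we obtain
\[
\log\det\Delta=-\frac16\Big(a+\frac1a\Big)\log2L-\frac1{3\pi}\int_{\theta_1}^{\theta_2}(1-\theta\cot\theta)\,d\theta+2\Theta(a)-\frac a2+{\rm const}.
\]
Take $L=t$, $\theta_1=\pi-2t$ and $\theta_2=\pi-t$. The sides depend smoothly on $t\ge0$. At $t=0$ they bound the region between two tangent circles of radii $1/2$ and $1$, which has two cusps. Since $\Theta(a)=-\frac{\log a}{12a}+O(1/a)$ as $a\to0$,
\[
\log\det\Delta\sim\frac\pi{3t}\log\frac1t\to+\infty\qquad(t\to+0).
\]
So the determinant is not even continuous at $t=0$, whatever finite value it is given there. Theorem \ref{main}(i) therefore does not extend to zero angles.

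\section{Conformal variations: proof of Theorem \ref{alvarez}}\label{secA}
Put $g_t=e^{2tf}g_0$ for $0\le t\le1$. This metric has the form \eqref{class} with parameters $a,\kappa$ that are affine in $t$. Let $\ell=\kappa-\log a$. In the coordinate $\xi=e^{\ell}w^a$, with $0\le\arg w\le\pi$, the metric has the form \eqref{model}, and $f$ is a weight \eqref{weight} with
\[
p=\dot a/a,\qquad b=\dot\ell-\ell\,\dot a/a .
\]
After $\beta$ is decreased, this family is uniform.

The Dirichlet integral does not depend on $t$. In the coordinate $w$, the density of $d\mu_t$ and its $t$-derivatives are bounded in $L^m$ for some $m>1$. By the Sobolev and Poincar\'e inequalities, the form domain does not depend on $t$, and the squared $L^2$-norm is a smooth family of bounded forms on it. Thus Lemma \ref{diff} applies, with $\dot\lambda_j=-2\lambda_j\int fu_j^2\,d\mu_t$ and $Y=2s\zeta_f(s)$. By \eqref{anomaly},
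\[
\frac{d}{dt}\DD(g_t)=-2I_{g_t}(f)+\sum_i\big[\Theta'(a)\,\dot a-2bZ\big].
\]
The forms $K_t\,d\mu_t$ and $k_t\,dl_t$ are affine in $t$, and $\partial_\nu f\,dl=k_1\,dl_1-k_0\,dl_0$ for all $t$. So the first term integrates to the first two lines of \eqref{Alv}. Next, $-2Z=\mathfrak z/a+a/12$ and $a\dot\kappa-\kappa\dot a=a_0\kappa_1-a_1\kappa_0$. Therefore
\[
\Theta'(a)\,\dot a-2bZ=\frac d{dt}\Big[\Theta(a)+\frac{\mathfrak z\,\ell}a\Big]+\frac{a\dot\ell-\ell\dot a}{12}=\frac d{dt}\Big[\widetilde\Theta(a)+\frac{\mathfrak z\,\kappa}a\Big]+\frac{a_0\kappa_1-a_1\kappa_0}{12}.
\]
Integration over $[0,1]$ gives the last line of \eqref{Alv}.\qed

\end{document}
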